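# The variation formula for the Bergman kernel as a divergence identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrand in Xu Wang's second variation formula for the Bergman kernel is a pointwise divergence. His theorem therefore follows from two identities, each integrated once. The proof gives necessary and sufficient hypotheses, and it does not use admissibility of the vector field or bounds on second derivatives. We also show that a misprint in the original hypotheses must be corrected for the theorem to be true.

## 1. Known results and what is new

Second variation formulas for the Bergman kernel were found by Maitani and Yamaguchi [MY] for Riemann surfaces, and by Berndtsson [B06] for a fixed domain with a varying weight. Wang [W13, Theorem 1.4] proved a formula for an arbitrary holomorphic submersion, using Lie derivatives as in Schumacher [S].

For strongly pseudoconvex domains, Wang's argument is condensed in [W14, §2] and developed in [W17]. Related curvature formulas are derived from the Gauss–Griffiths formula in [B09], and through fields of Hilbert spaces in [V, U].

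The shortest earlier proof I know is that of [W13, W14]. It differentiates three fibre integrals and obtains two separate second-order integral identities. Each contains a second derivative of the kernel, for which an $L^2$ bound is assumed. Combining the two identities produces the commutator in the formula.

This note contributes the following.

1. **A shorter proof (§3).** The commutator is formed before integration, by the Green-type identity (8). One second-order integration replaces two, and the two auxiliary integrals of second derivatives never appear. The resulting Theorem 1 is an equivalence and contains Wang's theorem.
2. **A version with first-order hypotheses only (§4).** When suitable cutoff functions exist, the same identity gives the formula in the sense of distributions. No assumption on differentiation under the integral sign is needed.
3. **A correction (§5).** One hypothesis is printed in [W13] with its two factors in the wrong order. We give a counterexample to the printed statement.

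The two ingredients of the proof, the product rule and the reproducing property, are also Wang's, and his proof is already short. The saving in length is therefore modest. It comes entirely from identity (8). No result of the cited papers is used below.

## 2. Notation and Wang's theorem

Let $p:\mathcal X\to\mathbb D$ be a holomorphic submersion with $n$-dimensional fibres $X_t$. Let $\mathcal L\to\mathcal X$ be a holomorphic line bundle with a smooth metric $e^{-\phi}$. We use local holomorphic coordinates $(t,z)$ and local holomorphic frames of $\mathcal L$, and write $dz=dz^1\wedge\dots\wedge dz^n$.

All forms are *relative*, that is, taken modulo $dt$ and $d\bar t$. The symbol $\int$ means $\int_{X_t}$. For $\mathcal L$-valued $n$-forms put

$$
\{u,v\}=i^{n^2}e^{-\phi}\,u\wedge\bar v=\overline{\{v,u\}},\qquad
\langle u,v\rangle=\int\{u,v\}.
$$

On $(n,0)$-forms this is the $L^2$ inner product. Forms of different bidegrees pair to zero pointwise. Norms of forms of other bidegrees refer to any Hermitian metric on the fibre.

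**The kernel.** Let $\mathcal H_t$ be the space of $L^2$ holomorphic $\mathcal L$-valued $n$-forms on $X_t$, and let $K(t;z,\bar\zeta)$ be the local coefficient of its Bergman kernel. As in [W13], the kernel is assumed to vary smoothly with $t$. The forms $k_\zeta=K(t;z,\bar\zeta)\,dz$ satisfy

$$
\langle u,k_\zeta\rangle=u(\zeta)\qquad(u\in\mathcal H_t),
$$

so they span a dense subspace of $\mathcal H_t$. We abbreviate

$$
a=k_\eta,\qquad b=k_\zeta,\qquad K=K(t;\zeta,\bar\eta).
$$

A dot denotes $\partial/\partial\bar t$ applied to the coefficient. The forms $\dot a$ and $\dot b$ are again holomorphic on each fibre.

**The operators.** Let $V=\partial_t+\sum\alpha^j\partial_{z^j}$ be a smooth $(1,0)$-vector field on $\mathcal X$ lifting $\partial_t$. The Lie derivatives $L_V$ and $L_{\bar V}$ annihilate $dt$ and $d\bar t$, so they act on relative forms. Put

$$
Du=e^{\phi}L_V(e^{-\phi}u),\qquad \bar Du=L_{\bar V}u.
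$$

These operators do not depend on the frame, because $V$ annihilates antiholomorphic functions and $\bar V$ annihilates holomorphic ones.

We have $L_{\bar V}dz^j=0$ and $L_Vdz^j=\partial\alpha^j+\bar\partial\alpha^j$. Hence, for a fibrewise holomorphic form $u=f\,dz$,

$$
\bar Du=\dot u,\qquad Du=D'u+\kappa u, \tag{1}
$$

where the parts of bidegree $(n,0)$ and $(n-1,1)$ are

$$
D'u=\Big(Vf-fV\phi+f\sum\partial_{z^j}\alpha^j\Big)dz,\qquad
\kappa u=\sum\bar\partial\alpha^j\wedge(\partial_{z^j}\lrcorner\,u).
$$

In [W13] the operators $D,\bar D,D',\kappa$ are written $\mathcal L^t_{V,\phi}$, $\mathcal L^t_{\overline V}$, $\mathcal L^{t,\mathbb C}_{V,\phi}$, $\delta_{\bar\partial^tV}$.

For a relative form $A$ of top degree, let $\mathrm E(A)$ denote the condition

$$
\partial_t\int A=\int L_VA.
$$

Equalities of this kind include the existence of both sides.

**Theorem W** (Wang [W13, Theorem 1.4]). *Suppose that, for all $t,\zeta,\eta$,*

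$$
\mathrm E(\{a,b\}),\qquad \|Db\|<\infty,\qquad \|\dot b\|<\infty. \tag{W1}
$$

*Then $D'b\perp\mathcal H_t$. If in addition, for all $t,\zeta,\eta$,*

$$
\mathrm E(\{a,Db\}),\qquad \mathrm E(\{\dot a,b\}),\qquad
\|D\dot b\|<\infty,\qquad \|\bar DDb\|<\infty, \tag{W2}
$$

*then*

$$
K_{t\bar t}=\langle\dot a,\dot b\rangle+\langle a,[D,\bar D]b\rangle
-\langle\kappa a,\kappa b\rangle-\langle D'a,D'b\rangle. \tag{2}
$$

Wang also assumes that the fibres are connected and that $V$ is *admissible*, a condition on the flows of its real and imaginary parts. We need neither assumption.

The first condition in (W2) is printed in [W13] as $\mathrm E(\{Da,b\})$, but the proof there uses $\mathrm E(\{a,Db\})$, as above. Section 5 shows that this correction is necessary.

## 3. The proof

By (1), the integrand on the right of (2) is

$$
I=\{\dot a,\dot b\}+\{a,[D,\bar D]b\}-\{Da,Db\}.
$$

**Theorem 1.** *Let $V$ be any smooth $(1,0)$-lift of $\partial_t$. Suppose that $\dot k_\zeta$ and $D'k_\zeta$ are square integrable on $X_t$ for all $t,\zeta$.*

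*(i) We have $D'a\perp\mathcal H_t$ if and only if $\mathrm E(\{a,b\})$ holds at $t$ for every $\zeta$.*

*(ii) Suppose that these equivalent conditions hold for all $t,\eta$. Then $K_{t\bar t}=\int I$ if and only if*

$$
\partial_{\bar t}\int\{a,\dot b\}-\partial_t\int\{a,Db\}
=\int\Big(L_{\bar V}\{a,\dot b\}-L_V\{a,Db\}\Big). \tag{3}
$$

*Proof.* Since $a,\dot b\in\mathcal H_t$, the reproducing property gives

$$
\langle a,b\rangle=K,\qquad
\langle a,\dot b\rangle=\overline{\dot b(\eta)}=K_t. \tag{4}
$$

The product rule for $(e^{-\phi}u)\wedge\bar v$ and its conjugate read

$$
L_V\{u,v\}=\{Du,v\}+\{u,\bar Dv\}, \tag{5}
$$

$$
L_{\bar V}\{u,v\}=\{\bar Du,v\}+\{u,Dv\}. \tag{6}
$$

With (1), they give the pointwise identities

$$
\{D'a,b\}=L_V\{a,b\}-\{a,\dot b\}, \tag{7}
$$

$$
\boxed{\,I=L_{\bar V}\{a,\dot b\}-L_V\{a,Db\}.\,} \tag{8}
$$

Integrating (7) and using (4) gives
$$\langle D'a,b\rangle=\int L_V\{a,b\}-\partial_t\int\{a,b\}.$$
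The forms $b=k_\zeta$ span a dense subspace of $\mathcal H_t$, so (i) follows.

In (3), the left side is $\partial_{\bar t}K_t-\partial_t0=K_{t\bar t}$ by (4) and (i). The right side is $\int I$ by (8). This proves (ii). ∎

*Proof of Theorem W.* Under (W1), part (i) gives the orthogonality. To obtain (3) from (W2), conjugate $\mathrm E(\{\dot b,a\})$ and subtract $\mathrm E(\{a,Db\})$. Thus $K_{t\bar t}=\int I$. By (W1) and Cauchy–Schwarz, the three terms of (2) other than the commutator term converge absolutely. So $I$ may be integrated term by term, which gives (2). ∎

The remaining sections are not needed for this proof.

## 4. First-order bounds suffice in the sense of distributions

The two forms differentiated in (8) contain only first derivatives of the kernel. A cutoff argument in the manner of Gaffney [G] therefore removes all second-order hypotheses and all conditions $\mathrm E(\cdot)$.

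Suppose there is a smooth function $\psi:\mathcal X\to\mathbb R$ with the following properties for every compact $Q\subset\mathbb D$:

- $V\psi$ is bounded on $p^{-1}(Q)$;
- all the sets $\{\psi\le m\}\cap p^{-1}(Q)$ are compact.

Such a function exists in the usual settings. If $p$ is proper, take $\psi=0$. For a product with $V=\partial_t$, take an exhaustion function of the fibre. For a smoothly bounded family $\{\rho<0\}$, with $V$ smooth up to the boundary and $V\rho=0$ there, take $\psi=-\log(-\rho)$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_m=\chi(\psi/m)$.

**Proposition 2.** *Suppose that $\psi$ exists, and that $\|\dot k_\zeta\|$ and $\|D'k_\zeta\|$ are locally integrable in $t$ for every $\zeta$. Fix $\zeta,\eta$. Then $D'a\perp\mathcal H_t$ for almost every $t$, and*

$$
K_{t\bar t}=\lim_{m\to\infty}\int\chi_mI
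$$

*as distributions in $t$. If $\int|I|$ is locally integrable in $t$, then $K_{t\bar t}=\int I$ almost everywhere.*

*Proof.* In a chart,

$$
L_V(F\,dz\wedge d\bar z)=\Big(F_t+\sum\partial_{z^j}(\alpha^jF)\Big)dz\wedge d\bar z.
$$

By a partition of unity, $\mathrm E(\chi_mA)$ therefore holds for every smooth relative form $A$ of top degree.

Over compact subsets of the base, $V\chi_m=O(1/m)$. So if $\int|A|$ is locally integrable in $t$, then

$$
\int\chi_mL_VA=\partial_t\int\chi_mA-\int(V\chi_m)A
\longrightarrow\partial_t\int A
$$

as distributions. The same holds with $\bar V$ and $\partial_{\bar t}$, since $\psi$ is real.

The function $\|k_\zeta\|^2=K(t;\zeta,\bar\zeta)$ is continuous in $t$. By Cauchy–Schwarz, the forms $\{a,b\}$, $\{a,\dot b\}$, $\{D'a,b\}$ and $\{a,Db\}=\{a,D'b\}$ all satisfy the condition on $A$.

Multiply (7) by $\chi_m$, integrate over the fibre and let $m\to\infty$. By (4) we get $\langle D'a,b\rangle=K_t-K_t=0$ almost everywhere. Letting $\zeta$ run through the rational points of a countable atlas gives the orthogonality.

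The same operation on (8) gives $\int\chi_mI\to\partial_{\bar t}K_t-0$. The last assertion follows by dominated convergence. ∎

## 5. The misprint must be corrected

**Proposition 3.** *Theorem W becomes false if $\mathrm E(\{a,Db\})$ is replaced by $\mathrm E(\{Da,b\})$. This happens even for $\mathcal X=\mathbb D\times\mathbb C$ with the admissible field $V=\partial_t$.*

*Proof.* Put $d\lambda=i\,dz\wedge d\bar z$ and $w_0=(2\pi)^{-1}(1+|z|^2)^{-2}$, so that $\int w_0\,d\lambda=1$. Choose $\beta\in C_c^\infty(\mathbb C)$ with $\beta\ge0$ and $\int\beta\,d\lambda=1$. Give the trivial line bundle the metric

$$
e^{-\phi}=w(t,z)=w_0(z)+|t|^2\beta(z-1/t),\qquad w(0,z)=w_0(z).
$$

The second summand vanishes on a neighbourhood $N$ of $\{0\}\times\mathbb C$, so $w$ is smooth.

The weight $w_0$ is radial, and $z^j\notin L^2(w_0)$ for $j\ge1$. Hence $\mathcal H_t=\mathbb C\,dz$, and the kernel is the smooth function

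$$
K=c(t)=\frac1{1+|t|^2}.
$$

Thus $a=b=c\,dz$ and $Da=w^{-1}(cw)_t\,dz$. At $t=0$ we have

$$
c=1,\qquad c_t=c_{\bar t}=c_{tt}=0,\qquad c_{t\bar t}=-1.
$$

On each fibre, the coefficients of $Db$, $\dot b$, $D\dot b$ and $\bar DDb$ are constant outside a compact set. So all the norm conditions hold.

The three forms in the printed hypotheses are

$$
\{a,b\}=c^2w\,d\lambda,\qquad
\{Da,b\}=c\,(cw)_t\,d\lambda,\qquad
\{\dot a,b\}=c\,c_{\bar t}\,w\,d\lambda.
$$

Near any $t\ne0$ the support of $w-w_0$ stays in a fixed compact set, so differentiation under the integral sign is valid there. For all $t$, the three integrals equal $c$, $0$ and $c_{\bar t}$. Their $t$-derivatives at the origin are $0$, $0$ and $-1$.

On $N$ the three forms are $w_0\,d\lambda$ multiplied by $c^2$, $cc_t$ and $cc_{\bar t}$. Differentiating at $t=0$ and then integrating again gives $0$, $0$ and $-1$. So all the printed hypotheses hold for every $t$.

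At $t=0$, however, $\dot a=Da=0$ and $[D,\bar D]=\phi_{t\bar t}=0$. The right side of (2) is therefore $0$, while the left side is $c_{t\bar t}(0)=-1$. ∎

The corrected condition excludes this example, since at the origin $\partial_t\int\{a,Db\}=0$ and $\int L_V\{a,Db\}=-1$.
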